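\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\CM}{\operatorname{CM}}
\newcommand{\SM}{\operatorname{SM}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\Pol}{\operatorname{P}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\title{\textbf{A short proof of the Kenyon--Wilson conjecture\\
on semicontiguous minors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

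\begin{document}
\maketitle

\begin{abstract}
Kenyon and Wilson conjectured, and Lai proved, that each semicontiguous minor of
a matrix is a Laurent polynomial in the central minors whose terms are the
domino tilings of a region. We give a short proof. A four-term linear relation
and one application of the Lindstr\"om--Gessel--Viennot lemma replace the
induction by Kuo condensation. Lai's three types of regions receive a single
description, as a half-plane with some quadrants removed. The Aztec diamond
formula for contiguous minors is obtained as a special case and is not assumed.
\end{abstract}

\section{Introduction}

An electrical network drawn in a disk, with $n$ nodes on the boundary, has a
response matrix that converts boundary voltages into boundary currents. Colin de
Verdi\`ere \cite{CdV} and Curtis, Ingerman and Morrow \cite{CIM} described these
matrices by the signs of exponentially many minors. Kenyon and Wilson \cite{KW}
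found that $\binom n2$ minors suffice to decide whether a network is
well-connected. Their argument expresses other minors through a distinguished
family, the central minors, and such expressions are our subject.

Let $M=(m_{i,j})$ be an $n\times n$ matrix whose indices are read modulo $n$ and
placed counter-clockwise on a circle. We take the entries to be indeterminates;
our identities then hold for every matrix at which their denominators are
nonzero. In a \emph{circular minor} $\det M_A^B$ the rows $A$ are listed
counter-clockwise and the columns $B$ clockwise. The minor is \emph{contiguous}
if both sets are arcs of the circle, and \emph{semicontiguous} if at least one
is. Put $\mu=\lfloor (n-1)/2\rfloor$. For $x\in\mathbb Z$ and $0\le y\le n$, the
\emph{central minor} $\CM_{x,y}$ has rows $a,\dots,a+y-1$ and columns
$b+y-1,\dots,b$, where
\[
a=\left\lfloor\frac{x-y}{2}\right\rfloor,\qquad
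b=\left\lceil\frac{x-y}{2}\right\rceil+\mu .
\]

Attach the value $v_{x,y}=\CM_{x,y}$ to the lattice point $(x,y)$; in particular
$v_{x,0}=1$. The \emph{midpoints} of a domino are the two lattice points $z,z'$
that bisect its long sides, and its weight is $1/(v_zv_{z'})$. The weight of a
tiling is the product of the weights of its dominoes. For a finite union $R$ of
unit squares, $\W(R)$ denotes the total weight of its domino tilings. We call
$R$ a \emph{region} if it is connected. The \emph{covering monomial} $\F(R)$ is
the product of $v_z$ over the lattice points $z$ of $R$, boundary included,
other than its $90^\circ$ corners. The \emph{tiling polynomial} is
$\Pol(R)=\F(R)\W(R)$. As in \cite{Lai}, a lattice point $z$ counts as an Aztec
diamond of order zero, with $\W=1$ and $\F=v_z$.

Kenyon and Wilson expanded contiguous minors over the tilings of truncated Aztec
diamonds, and proposed the following extension.

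\begin{conj}[{\cite[Conjecture 3]{KW}}]\label{conj}
For every semicontiguous minor of $M$ there is a region $R$ such that the minor
equals $\Pol(R)$.
\end{conj}

Lai \cite{Lai} proved this with explicit regions of three types, and his is the
only proof known to us. Starting from the contiguous case, he matches a
Pl\"ucker-type recurrence for the minors with a recurrence for the regions. The
latter comes from three versions of Kuo condensation \cite{Kuo}, applied case by
case.

Our proof is direct. We place a vector of minors on each white square, and
observe that the four vectors around a black square satisfy a linear relation
whose coefficients are the domino weights. The coordinates of the vectors
therefore count lattice paths. A single determinant of these coordinates is, up
to monomial factors, both the given minor and the weight of the region. We
recover Lai's explicit formulas, with two adjustments explained in
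Remark~\ref{rmk:adjust}, and Conjecture~\ref{conj} exactly as stated.

Several ingredients have precedents. Kenyon and Pemantle \cite[Theorem 4.4]{KP}
deduced from Speyer's solution of the octahedron recurrence \cite{Speyer} a
formula for matrix entries in terms of dented half Aztec diamonds. This is the
$1\times1$ case of our result, and they also use a limit to truncate a diamond,
as we do. Sturmfels, Tsukerman and Williams \cite{STW} rewrote their formula
with Schr\"oder paths, using a correspondence with tilings that goes back to
Randall. Path networks weighted by ratios of minors appear in \cite{FZ}, and for
the octahedron recurrence in \cite{DF}. Vectors at white vertices with relations
at black vertices are the vector-relation configurations of \cite{AGPR}, and the
general principle that dimer sums weighted by minors are again minors underlies
the twist formulas of \cite{MS,MuS}. None of these results is used below.

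Section~\ref{sec:main} defines the regions and states the theorems.
Section~\ref{sec:tools} contains the linear algebra and the path lemma, and
Section~\ref{sec:proofs} the proofs. Section~\ref{sec:open} comments on
arbitrary circular minors.

\section{The main results}\label{sec:main}

It is convenient to unroll the circle and to interleave rows with columns. Let
$X=(X_{r,c})$ be a matrix with a row for each odd integer $r$ and a column for
each even integer $c$. If a finite set $S\subset\mathbb Z$ has equally many odd
and even elements, let $D(S)$ be the minor of $X$ on these rows and columns,
with the rows increasing and the columns decreasing. We put $D(\emptyset)=1$.
Two matrices will be considered: the \emph{generic} one, whose entries are
independent indeterminates, and the \emph{periodic} one $X^M$, given by
$X^M_{2i+1,2j}=m_{i,j+\mu}$.

Write $[p,q]=\{p,p+1,\dots,q\}$. We name the objects of the upper half-plane by
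intervals:
\begin{align*}
\text{the lattice point }(x,y),\ y\ge1,\quad&\longleftrightarrow\quad[x-y,\,x+y-1],\\
\text{the unit square with lower left corner }(x,y),\ y\ge0,\quad&\longleftrightarrow\quad[x-y,\,x+y].
\end{align*}
Nonempty intervals of even size are thus \emph{points}, and those of odd size
are \emph{squares}. The height of a point, or of the center of a square, is half
its size. A square is \emph{white} if its endpoints are even and \emph{black} if
they are odd. We give the point $z$ the value $v_z=D(z)$. For $X^M$ and heights
at most $n$, this is exactly the central minor attached to $z$ in the
Introduction. Points on the $x$-axis have value $1$ and will be ignored.

The following rules are immediate.
\begin{itemize}
\item The corners of a square $[p,q]$ are $[p\pm1,q]$ and $[p,q\pm1]$, the upper
ones being $[p-1,q]$ and $[p,q+1]$. The same formulas list the four squares
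around a point $[p,q]$.
\item The left, right, upper and lower neighbors of a square $[p,q]$ are
$[p-1,q-1]$, $[p+1,q+1]$, $[p-1,q+1]$ and $[p+1,q-1]$.
\item The domino formed by $[p,q]$ and $[p',q']$ has midpoints $[p,q']$ and
$[p',q]$. A domino together with its midpoints is therefore a $2\times2$ block
of pairs $(p,q)$.
\end{itemize}

Fix $k\ge1$ and even integers $\alpha$ and $\omega=\alpha+2k$. Let $I$ be the
set of the $k$ odd integers in $[\alpha,\omega]$, and let $J$ be any set of $k$
even integers. Split $J$ into maximal runs of consecutive even integers. Let the
$i$th run from the left begin at $\beta_i$ and end at $\gamma_i$, for
$1\le i\le s$, and put $\beta=\beta_1$, $\gamma=\gamma_s$. Define four kinds of
\emph{quadrants}, each a set of nonempty intervals $[p,q]$:
\begin{align*}
\cN&=\{p\le\alpha,\ q\ge\omega\}, & \cW&=\{p<\beta,\ q<\omega\},\\
\cS_i&=\{p\ge\beta_i,\ q\le\gamma_i\}, & \cE&=\{p>\alpha,\ q>\gamma\}.
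\end{align*}
Let $\cQ$ be the set of nonempty intervals that lie in no quadrant, and let
$Q=Q(I,J)$ be the union of the squares in $\cQ$; see Figure~\ref{fig}. If
$I\cup J$ is an interval, then $\cQ$ turns out to be this single point, and we
read $Q$ as the Aztec diamond of order zero there.

\begin{figure}[ht]
\centering
\begin{minipage}{0.5\textwidth}
\begin{verbatim}
w w w w w w w n n n n n e e e e e
w w w w w w # # n n n e e e e e e
w w w w w # # # # n # # e e e e e
w w w w # # # # # # # # # e e e e
w w w s # # # # # # # # # # e e e
w w s s s # # # # # # # # # s e e
\end{verbatim}
\end{minipage}
\caption{The squares of $Q$ (marked \texttt{\#}) and of the quadrants, for
$I=\{7,9,11\}$ and $J=\{2,4,14\}$. The lower left square is $[0,0]$.}
\label{fig}
\end{figure}

\begin{thm}\label{thm:generic}
The set $Q(I,J)$ is a region, and for the generic matrix
$D(I\cup J)=\Pol(Q(I,J))$.
\end{thm}

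For $s=1$ the region is the part of an Aztec diamond above the $x$-axis. For
$I=\{3,5\}$ and $J=\{0,4\}$ it is a $3\times3$ square without its upper left
cell, and the four tilings give
\[
X_{3,4}X_{5,0}-X_{3,0}X_{5,4}
=\frac{v_{2,2}v_{4,2}}{v_{2,1}v_{3,1}}
+\frac{v_{4,1}v_{2,2}v_{4,2}}{v_{3,1}v_{3,2}}
+\frac{v_{1,1}v_{4,2}}{v_{2,1}}
+\frac{v_{4,1}v_{3,3}}{v_{3,2}} .
\]

For the periodic matrix, $v_z$ vanishes above the line $y=n$, so a tall region
has to be cut. Let $k\le n$, and let $Q_n$ be the part of $Q$ below that line.
We shall see that the part above it, possibly empty, has a unique tiling $T_0$,
and that $T_0$ is horizontal. Let $\theta$ be the product of $v_z$ over the
midpoints of $T_0$ that lie on the line, and put
\[
\F_n=\theta^{-1}\prod_{\substack{\text{points }z\in\cQ\\ \text{of height}\,\le n}}v_z .
\]
In other words, only every second point along a cut is counted.

\begin{thm}\label{thm:periodic}
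For the periodic matrix and $k\le n$, we have $D(I\cup J)=\F_n\W(Q_n)$. In
particular, $D(I\cup J)=\Pol(Q)$ if $Q$ does not rise above the line $y=n$.
\end{thm}

Minors with contiguous columns are handled by a reflection. For
$S\subset\mathbb Z$, write $1-S=\{1-j:j\in S\}$.

\begin{thm}\label{thm:mirror}
Let $J$ consist of $k$ consecutive even integers and $I$ of any $k$ odd
integers. Then Theorems \ref{thm:generic} and \ref{thm:periodic} hold with $\cQ$
and $Q$ replaced by the mirror images, in the line $x=1$, of those belonging to
the pair $(1-J,1-I)$.
\end{thm}

\begin{cor}\label{cor}
Conjecture \ref{conj} is true. The region can always be chosen in the strip
$0\le y\le n$, with no cut.
\end{cor}

\begin{rmk}\label{rmk:lai}
We translate into the notation of \cite[Theorems 2.2 and 2.3]{Lai}. The minor
$\SM_{a,b}(k_1,\dots,k_s;t_1,\dots,t_{s-1})$ is $D(I\cup J)$ for $\alpha=2a$ and
$\beta=2(b-\mu)$, where the runs of $J$ have $k_i$ columns and the gaps have
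$t_i$. Put $t=\sum t_i$. Lai's parameters $x,h$ select the representative of $b$
modulo $n$ for which $(\beta+\omega)/2=x-h$, and $(\omega-\beta)/2$ equals
$h+k_1$ if $h\ge0^+$ and $h+k_1-1$ if $h\le0^-$. By Lemma~\ref{lem:shape}, every
member of $\cQ$ is contained in one of the intervals
\[
K_1=[\beta,\omega-1],\qquad K_2=[\alpha+1,\gamma].
\]
For $h\ge0^+$, the squares contained in $K_1$ and in $K_2$ form the upper halves
of his two Aztec diamonds, of orders $h+k_1$ and $2k+t-h-k_1-1$. Deleting $\cW$
and $\cE$ gives their $L$-sum, and the $\cS_i$ are the peaks under his zigzag
path. So $Q_n$ is his region of Type~2. If $\beta_s\le\alpha$, then $K_2$ is
hidden in the last peak, and $Q$ is the Aztec rectangle
$\{\beta\le p\le\alpha,\ q<\omega\}$ with the peaks removed (Type~1). If
$h\le0^-$, then $K_1$ is hidden in the first peak, and the rectangle is
$\{p>\alpha,\ \omega\le q\le\gamma\}$ (Type~3). His mirrored regions are those
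of Theorem~\ref{thm:mirror}.
\end{rmk}

\begin{rmk}\label{rmk:adjust}
Two details of the statement in the arXiv text of \cite{Lai} need adjusting.
\begin{enumerate}
\item[(1)] Type 1 is used there whenever $t\le h-k$, whereas $\beta_s\le\alpha$
means $t\le h-k-(k_2+\dots+k_{s-1})$. In the remaining range the Type 2
construction is the appropriate one. For $k_1=k_2=k_3=t_1=t_2=1$ and $h=5$, the
rectangle alone leaves $31$ squares, while $Q$ has $32$.
\item[(2)] The ordinary covering monomial is used there even when the line $y=n$
cuts the region. For $k<n$ it equals $\theta\F_n$, so the tiling polynomial is
the minor multiplied by $\theta$, which is a power of $\det M$ up to sign. For
instance, when $n=6$, a contiguous minor of size $5$ with $h=2$ would be given
by an expression of degree $11$.
\end{enumerate}
Neither point affects the truth of the conjecture, by Corollary~\ref{cor}.
\end{rmk}

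\section{A four-term relation and nonintersecting paths}\label{sec:tools}

In this section $X$ is generic. For a white square $w$, define a vector $u_w$
indexed by the even integers:
\[
u_w(c)=D(w\setminus\{c\})\ \text{ if }c\in w,\qquad u_w(c)=0\ \text{ otherwise.}
\]
For an odd integer $r$ and a finitely supported vector $f$, put
$\langle r,f\rangle=\sum_c(-1)^{c/2}X_{r,c}f(c)$. Append row $r$ to the
submatrix on $[p,q]$ and expand the determinant along that row. This gives
\begin{equation}\label{eq:laplace}
\langle r,u_{[p,q]}\rangle=0\ \text{ if }p<r<q,\qquad
\langle q+1,u_{[p,q]}\rangle=(-1)^{p/2}D([p,q+1]).
\end{equation}
We write $\sigma^\uparrow$ for the upper neighbor of a black square $\sigma$,
and $\wt(\sigma,w)$ for the weight of the domino formed by $\sigma$ and a
neighbor $w$.

\begin{lem}[Four-term relation]\label{lem:four}
For every black square $\sigma$,
\[
\wt(\sigma,\sigma^\uparrow)\,u_{\sigma^\uparrow}=\sum_{w}\wt(\sigma,w)\,u_w ,
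\]
where $w$ runs over the other neighbors of $\sigma$ in the upper half-plane.
\end{lem}

\begin{proof}
Let $\sigma=[p+1,q-1]$, and let $d_1,d_2,d_3,d_4$ be the values at its corners
$[p,q-1]$, $[p+1,q]$, $[p+1,q-2]$, $[p+2,q-1]$, in this order. We must show that
\[
f=\frac{u_{[p,q]}}{d_1d_2}-\frac{u_{[p,q-2]}}{d_1d_3}
-\frac{u_{[p+2,q]}}{d_2d_4}-\frac{u_{[p+2,q-2]}}{d_3d_4}
\]
vanishes, the last term being absent if $q=p+2$. We have
\[
f(p)=\frac{d_2}{d_1d_2}-\frac{d_3}{d_1d_3}=0,\qquad
f(q)=\frac{d_1}{d_1d_2}-\frac{d_4}{d_2d_4}=0,
\]
which settles the case $q=p+2$. Otherwise \eqref{eq:laplace} gives
$\langle r,f\rangle=0$ for the odd $r\in[p+3,q-3]$, and also
\[
\langle q-1,f\rangle=-(-1)^{p/2}\Bigl(\frac{d_1}{d_1d_3}-\frac{d_4}{d_3d_4}\Bigr)=0 .
\]
Thus $f$ is supported on the columns in $[p+2,q-1]$ and is annihilated by all
the rows in that interval. This square system has determinant $\pm d_4\neq0$, so
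$f=0$.
\end{proof}

The next lemma is the classical duality between a subspace and its annihilator.
A superscript selects columns, in increasing order.

\begin{lem}[Complementary minors]\label{lem:dual}
Let $C$ be a set of $\ell$ consecutive even integers and $I$ a set of $k$ odd
integers. Let $U$ be an $(\ell-k)\times\ell$ matrix with columns indexed by $C$,
each of whose rows $f$ satisfies $\langle r,f\rangle=0$ for all $r\in I$. Then
there is a scalar $\kappa$ such that
$\det U^{C\setminus J}=\kappa\,D(I\cup J)$ for every $k$-subset $J$ of $C$.
\end{lem}

\begin{proof}
Multiply column $c$ of $U$ by $(-1)^{c/2}$, and append the unit vectors $e_c$,
$c\in J$, as rows. The resulting square matrix $G_J$ has determinant
$\pm\det U^{C\setminus J}$. The sign does not depend on $J$, since the column
factors contribute $\prod_{c\notin J}(-1)^{c/2}$ and Laplace expansion
contributes a constant times $\prod_{c\in J}(-1)^{c/2}$.

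Fix a $k$-subset $J_0$ of $C$. Let $H$ have as columns first the $e_c$,
$c\in C\setminus J_0$, and then the vectors $(X_{r,c})_{c\in C}$, $r\in I$. Then
$\det H=\pm D(I\cup J_0)\ne0$. The product $G_JH$ is block lower triangular. Its
first diagonal block does not depend on $J$, and its second has determinant
$(-1)^{\binom k2}D(I\cup J)$. Taking determinants proves the lemma.
\end{proof}

The only result that we quote is the planar form of the
Lindstr\"om--Gessel--Viennot lemma. Weights of paths and of families of paths
are products of edge weights.

\begin{thm}[\cite{Lin,GV}]\label{thm:lgv}
Let a finite acyclic directed graph with weighted edges be embedded in a disk,
with distinct vertices $w_1,\dots,w_m,w'_m,\dots,w'_1$ in this cyclic order on
the boundary. Let $g_{ij}$ be the total weight of the paths from $w_i$ to
$w'_j$. Then $\det(g_{ij})$ is the total weight of the families of $m$
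vertex-disjoint paths from $\{w_1,\dots,w_m\}$ to $\{w'_1,\dots,w'_m\}$.
\end{thm}

\section{Proofs of the main results}\label{sec:proofs}

We first check that $\cQ$ encodes both the region and its covering monomial.
Recall that $K_1=[\beta,\omega-1]$ and $K_2=[\alpha+1,\gamma]$; one of these may
be empty.

\begin{lem}\label{lem:shape}
\begin{enumerate}
\item[\textup{(a)}] The quadrants are pairwise disjoint. Every member of $\cQ$
is contained in $K_1$ or $K_2$, and every subinterval of $K_1$ or $K_2$ of size
at least $2k$ belongs to $\cQ$.
\item[\textup{(b)}] $Q$ is a region, and $\F(Q)$ is the product of $v_z$ over
the points $z\in\cQ$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $|J|=k$, we have $\gamma_i-\beta_i\le 2k-2\le\gamma-\beta$. The first
inequality separates $\cN$ from $\cS_i$, and the second separates $\cW$ from
$\cE$. The other pairs are disjoint by definition. A member of $\cQ$ with
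$q<\omega$ has $p\ge\beta$, and one with $q\ge\omega$ has $p>\alpha$ and hence
$q\le\gamma$. A subinterval of $K_1$ of size at least $2k$ has
$\beta\le p\le\alpha$ and $q<\omega$, and is too long for any $\cS_i$. The
argument for $K_2$ is symmetric.

(b) If $I\cup J$ is an interval, then $J$ is one run with
$(\beta,\gamma)=(\alpha,\omega-2)$ or $(\alpha+2,\omega)$. In both cases $I\cup J$
is the larger of $K_1,K_2$ and its proper subintervals lie in quadrants, so
$\cQ=\{I\cup J\}$. Assume from now on that $I\cup J$ is not an interval.

The apex of each quadrant is a square. A point in a quadrant therefore has at
least three of its four surrounding squares in that quadrant, and does not
contribute to $\F(Q)$. Now let $[p,q]$ be a point of $\cQ$. If $[p-1,q]$ lies in
a quadrant, this is $\cN$ with $p=\alpha+1$, or $\cW$ with $p=\beta$. If
$[p+1,q]$ does, this is $\cS_i$ with $p=\beta_i-1$, or $\cE$ with $p=\alpha$. By
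parity, both can happen only if $\beta_i=\alpha+2$ and $\omega\le q\le\gamma_i$,
or if $\beta=\alpha$ and $\gamma<q<\omega$. Either condition makes $I\cup J$ an
interval. Hence one of the squares $[p\pm1,q]$ is in $Q$, and symmetrically so
is one of $[p,q\pm1]$. These two share an edge, so the point contributes to
$\F(Q)$.

For connectedness it now suffices to join any two members of $\cQ$ by moving one
endpoint at a time by one unit. Lengthening a member never takes it into an
$\cS_i$. So a member with $p\le\alpha$ can be lengthened within $\cQ$ to $K_1$,
and a member with $q\ge\omega$ to $K_2$. Any other member can be lengthened
until $p=\alpha$ if $\beta\le\alpha$, and until $q=\omega$ if $\gamma\ge\omega$.
At least one of these inequalities holds. If only one does, all members reach
the same $K_j$. If both do, then $[\alpha+1,\omega-1]$ is in $\cQ$ and reaches
both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
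Put $\lambda=\min(\alpha,\beta)$ and $\rho=\max(\omega,\gamma)$, and let $C$ be
the set of even integers in $[\lambda,\rho]$. Let $\cT$ be the set of nonempty
subintervals of $[\lambda,\rho]$ that are not in $\cN$, so that
$\cQ\subseteq\cT$. Call the bottom squares $[c,c]$ \emph{dents} if $c\in J$ and
\emph{sinks} if $c\in C\setminus J$. Let $R$ be the union of the squares of
$\cT$ other than the dents. It is a half Aztec diamond with a V-shaped notch in
the top and $k$ dents in the base. The \emph{sources} are the $|C|-k$ white
squares that line the notch, listed from left to right:
\[
[\lambda,\omega],\ [\lambda+2,\omega],\ \dots,\ [\alpha,\omega],\
[\alpha,\omega+2],\ \dots,\ [\alpha,\rho].
\]
Let $U$ be the matrix whose rows are the vectors $u_w$ of the sources, in this
order, with columns indexed by $C$. We evaluate $\det U^{C\setminus J}$ in two
ways.

\medskip
\emph{Step 1. The determinant as a minor of $X$.}
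Every source contains $I$, so by \eqref{eq:laplace} Lemma~\ref{lem:dual} applies
to $U$. To find $\kappa$, take $J_0=\{\alpha,\alpha+2,\dots,\omega-2\}$. The
matrix $U^{C\setminus J_0}$ is block triangular. Its first block, on the columns
$p=\lambda,\dots,\alpha-2$, is upper triangular with diagonal entries
$u_{[p,\omega]}(p)=v_{[p+1,\omega]}$. Its second block, on the columns
$q=\omega,\dots,\rho$, is lower triangular with diagonal entries
$u_{[\alpha,q]}(q)=v_{[\alpha,q-1]}$. The entry for $q=\omega$ is
$D(I\cup J_0)$. Hence
\begin{equation}\label{eq:one}
\det U^{C\setminus J}=\kappa\,D(I\cup J),\qquad
\kappa=\prod_{\substack{\lambda<p<\alpha\\ p\text{ odd}}}v_{[p,\omega]}
\prod_{\substack{\omega<q<\rho\\ q\text{ odd}}}v_{[\alpha,q]} .
\end{equation}

\emph{Step 2. The determinant as a sum over tilings.}
Form a directed graph whose vertices are the white squares of $\cT$ and the
sources. The vertices above the bottom row are exactly the squares
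$\sigma^\uparrow$ with $\sigma$ a black square of $R$. For each such $\sigma$,
draw an edge of weight $\wt(\sigma,w)/\wt(\sigma,\sigma^\uparrow)$ from
$\sigma^\uparrow$ to each other neighbor $w$ of $\sigma$. Edges go southwest,
south or southeast, so the graph is an acyclic piece of a triangular lattice.
The sources lie in order on its upper boundary and the sinks on its lower
boundary. Since $u_{[c,c]}=e_c$, Lemma~\ref{lem:four} and induction on the
height of $w$ show that $u_w(c)$ is the total weight of the paths from $w$ to
$[c,c]$. By Theorem~\ref{thm:lgv}, $\det U^{C\setminus J}$ is the total weight
of the disjoint path families from the sources to the sinks.

These families correspond to the tilings of $R$. Given a family, pair $\sigma$
with $w$ if a path uses the edge $\sigma^\uparrow\to w$, and with
$\sigma^\uparrow$ if no path visits $\sigma^\uparrow$. This covers each square
of $R$ once. Conversely, given a tiling, select the edge $\sigma^\uparrow\to w$
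whenever $\sigma$ is paired with $w\neq\sigma^\uparrow$. Then each source has
only an outgoing edge, each sink only an incoming edge, and every other vertex
has one of each or none. The selected edges thus form a disjoint family, and the
two constructions are inverse. Comparing weights gives
\begin{equation}\label{eq:two}
\det U^{C\setminus J}=\W(R)\prod_{\text{black }\sigma\subset R}
\wt(\sigma,\sigma^\uparrow)^{-1}.
\end{equation}

The factor $\wt(\sigma,\sigma^\uparrow)^{-1}$ is the product of the values at
the two upper corners of $\sigma$. Each point is an upper corner of exactly one
black square, obtained by deleting its even endpoint. So the product in
\eqref{eq:two} runs over the points contained in $[\lambda,\rho]$ that either
lie outside $\cN$, or lie in $\cN$ and have $\alpha$ or $\omega$ as their even
endpoint. Those of the second kind give precisely $\kappa$. Together with
\eqref{eq:one}, this yields
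\begin{equation}\label{eq:big}
D(I\cup J)=\W(R)\prod_{\text{points }z\in\cT}v_z .
\end{equation}

\emph{Step 3. Removing the forced dominoes.}
By Lemma~\ref{lem:shape}(a), $\cT\setminus\cQ$ is the disjoint union of
$\cW\cap\cT$, $\cE\cap\cT$ and the $\cS_i$. Pair each white square $[p,q]$ in
these sets, other than a dent, with its right neighbor in $\cW$, with its left
neighbor in $\cE$, and with its lower neighbor in $\cS_i$. These dominoes and
their midpoints are, respectively, the blocks
\[
\{p,p+1\}\times\{q,q+1\},\qquad \{p-1,p\}\times\{q-1,q\},\qquad
\{p,p+1\}\times\{q-1,q\}.
\]
Since $\alpha,\omega,\beta_i,\gamma_i,\lambda,\rho$ are even, the blocks
partition $\cT\setminus\cQ$ apart from the dents (empty intervals being
ignored). So the dominoes tile $R\setminus Q$, and their weights multiply to
$\prod v_z^{-1}$, taken over the points of $\cT\setminus\cQ$.

Every tiling of $R$ contains these dominoes. Indeed, all neighbors of a white
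square of $\cW$ are in $\cW$. Those in $R$, other than its partner, are paired
with white squares further to the left, so induction from left to right forces
the dominoes in $\cW$. The same argument works in $\cE$ from right to left, and
for the black squares of $\cS_i$ from bottom to top. Therefore \eqref{eq:big}
becomes $D(I\cup J)=\W(Q)\prod_{\text{points }z\in\cQ}v_z$, which is $\Pol(Q)$
by Lemma~\ref{lem:shape}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Since $k\le n$, Lemma~\ref{lem:shape}(a) shows that the members of $\cQ$ of
height at least $n$ are all the subintervals of $K_1$ and $K_2$ of such height.
None lies in both, because $|K_1\cap K_2|<2k$. The part of $Q$ above $y=n$ thus
consists of at most two half Aztec diamonds with no common edge. As in Step~3,
it has a unique tiling $T_0$, this tiling is horizontal, and each point of $\cQ$
above the line is a midpoint of exactly one of its dominoes.

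Apply Theorem~\ref{thm:generic} to $X^M+\varepsilon Y$ with $Y$ generic. For a
point or square of height $y$, put $\phi=\max(y-n,0)$. The submatrix of $X^M$ at
a point $z$ has corank $\phi(z)$, so $v_z$ has order exactly $\phi(z)$ in
$\varepsilon$. For a domino that does not cross the line $y=n$, the sum of
$\phi$ over its midpoints equals the sum over its squares. For a crossing domino
these sums are $0$ and $\frac12$. Applied to $T_0$, this shows that $\phi$ has
the same sum over the points of $\cQ$ as over its squares. Hence, for any tiling
$T$ of $Q$, the order of $\F(Q)\wt(T)$ is half the number of crossing dominoes
in $T$.

As $\varepsilon\to0$, only the tilings $T'\cup T_0$ survive, where $T'$ is a
tiling of $Q_n$. In their terms the values above the line cancel, leaving
$\F_n\wt(T')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
Put $X'_{r,c}=X_{1-c,1-r}$. The minor of $X'$ on a set $S$ is $D(1-S)$, because
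the two submatrices, as ordered, are transposes. The map $S\mapsto1-S$ acts on
points and squares as the reflection in the line $x=1$. If $X$ is generic, so is
$X'$, and if $X=X^M$, then $X'=X^{M'}$ with $m'_{i,j}=m_{\mu-j,\mu-i}$. Now
apply the two theorems to $X'$ and the pair $(1-J,1-I)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Passing to $M'$ and reflecting if necessary, we may assume that the minor
$\det M_A^B$ has row set $A=\{a,\dots,a+k-1\}$. Take $\alpha=2a$. Let $J'$
consist of the even integers $2j\in[\alpha+2,\alpha+2n]$ with $j+\mu\in B$
modulo $n$. Its largest element is at least $\omega$; lower this element by $2n$
to obtain $J''$. This rotates the list of columns by one place, so
$D(I\cup J'')=(-1)^{k-1}D(I\cup J')$.

The given minor differs from $D(I\cup J')$ only by rotations of the lists of
rows and columns, hence by a power of $(-1)^{k-1}$. It therefore equals
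$D(I\cup J)$ for $J=J'$ or $J=J''$. Both sets lie in $[\omega-2n,\alpha+2n]$, so
$K_1$ and $K_2$ have size at most $2n$. By Lemma~\ref{lem:shape}(a), $Q(I,J)$
does not rise above $y=n$, and Theorem~\ref{thm:periodic} shows that the minor
is $\Pol(Q(I,J))$.
\end{proof}

\section{An open question on general circular minors}\label{sec:open}

Lai \cite{Lai} asked whether minors with gaps in both index sets are also tiling
polynomials. We do not answer this. Contiguity of $I$ is essential in Step~1,
where it lets the vectors along one V-shaped notch span all the vectors on $C$
annihilated by the rows in $I$. To extend the method one would need a comparable
basis for a row set with gaps.

\end{document}
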